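\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cpre}{\mathcal C_{\mathrm{pre}}}

\begin{document}
\title{Rateless Lattices:\\ A Short Proof of the Capacity Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharifi, Khodaiemehr, Bagheri and Feng recently determined the capacity region of a $\Z_{2^a}$-linear ensemble of rateless lattices under joint decoding, by means of a finite-length random-coding bound and a converse. We give a shorter, self-contained proof of their theorem with the same bounds. The ensemble enters the achievability proof only through the probability that a given vector is a codeword, and the channel only through one sum of likelihood ratios per coordinate. One choice of the exponent in this sum gives the random-coding bound, and a second choice gives the region, with no differentiation of Gallager's function and no compactness argument. The converse follows from a count of subcodes and Fano's inequality. Two hypotheses of the original theorem, nondegeneracy of the code and a compact range of noise levels, turn out to be unnecessary. We also prove the ordering of the level capacities that was left open for more than two levels, and we recover the error bounds for multistage decoding and for $p$-ary and shaped rateless lattices as special cases.
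\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{L}{attices} attain the limits of the additive white Gaussian noise channel, both without a power constraint~\cite{Poltyrev} and with one~\cite{EZ}. These results choose the dimension to suit a known noise level. Fountain codes~\cite{Luby,Shokrollahi} avoid such a choice: the transmitter extends the codeword until the receiver has collected enough information. Their limits were studied by Shamai, Telatar and Verd\'u~\cite{STV}.

Sharifi, Khodaiemehr, Bagheri and Feng~\cite{SKBF} joined the two ideas in \emph{rateless lattices}, whose prefixes are lattices with codebooks of a common size. Their central capacity result~\cite[Thm.~8]{SKBF} gives the exact region of a multilevel ensemble under joint maximum-likelihood (ML) decoding, and thereby shows that the loss of multistage decoding is due to the decoder. Its proof, the only one we know, has three parts. It averages the likelihoods of competing messages inside Gallager's integral, with separate computations for systematic and parity coordinates and for the lowest and the higher levels. It derives the converse from the law of each codeword coordinate, which needs a nondegeneracy condition. It then obtains the region from a Taylor expansion of Gallager's function, uniform over a compact set of noise levels. The present paper shortens all three parts.

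\subsection{Contributions}
The simplification comes from working with the dithered word, which is uniform on the whole space and independent of the code. The algebra and the channel can then be treated separately.

\begin{enumerate}
\item \emph{Capacity region.} We prove~\cite[Thm.~8]{SKBF} in full (Theorem~\ref{thm:main}) from one counting lemma and one inequality (Lemmas~\ref{lem:count} and~\ref{lem:ratio}). The only outside facts used are Fano's inequality and the basic rules for mutual information. The proof applies to arbitrary sequences of memoryless channels and to degenerate codes.
\item \emph{Equal level sizes.} We show that the level capacities of uniform pulse-amplitude modulation (PAM) are ordered for any number of levels (Lemma~\ref{lem:order}). This makes the capacity statement of~\cite[Cor.~6]{SKBF} unconditional.
\item \emph{Other coding theorems.} The multistage bound and converse~\cite[Thms.~2 and~4]{SKBF} follow from the one-level case (Corollary~\ref{cor:msd}). The $p$-ary message-error bounds~\cite[Thms.~5 and~6]{SKBF} follow from Lemma~\ref{lem:ratio} (Corollary~\ref{cor:pary}), and a short estimate gives the shaping theorem~\cite[Thm.~7]{SKBF} (Proposition~\ref{prop:shape}).
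\end{enumerate}

The ensemble and the bounds being reproved are those of~\cite{SKBF}, and the tools are classical. The power $\rho$ and the exponent $1/(1+\rho)$ are Gallager's~\cite{Gallager65,Gallager68}. We condition on the channel input and output before the union bound, as in~\cite{PPV}, and bound the rank of the transmitted word as in Ar{\i}kan's work on guessing~\cite{Arikan}; see also~\cite{DLM}. Describing an ensemble by membership probabilities or by its spectrum goes back at least to~\cite{Loeliger,SF}. The principle of one constraint per subgroup, with a converse from the matching subcode, appears in the work of Como and Fagnani~\cite{CF}, Sahebi and Pradhan~\cite{SP}, and Pang, Pradhan and Mahdavifar~\cite{PPM}. Those papers study ensembles of random homomorphisms, without a systematic part or a precode, and do not state the bound proved here. Channel-independent error exponents are also known, with a better dependence on the alphabet size than ours, through estimates of the second derivative of Gallager's function~\cite[Prob.~5.23]{Gallager68}, \cite[Lem.~6.14]{Wang}. Our contribution is an arrangement of these ideas that removes most of the original argument.

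Section~\ref{sec:structure} treats the ensemble, and Section~\ref{sec:capacity} completes the proof of the main theorem. Section~\ref{sec:other} derives the other coding theorems, and Section~\ref{sec:conclusion} concludes.

Boldface letters are vectors, $\log$ has base $2$, and $[t]^+=\max\{t,0\}$. We write $Z$ for an independent standard Gaussian variable and $\varphi_\sigma$ for the density of $\sigma Z$. For a subgroup $\cH$, the coset of $x$ is $x\bmod\cH$.

\section{Multilevel Rateless Lattices}\label{sec:structure}
We recall the ensemble and record the two facts about it that are needed (Lemma~\ref{lem:count}).

\begin{definition}[{Ensemble of~\cite[Def.~7]{SKBF}}]\label{def:ens}
Let $a\ge1$, $q=2^a$ and $1\le K\le N\le n$. The precode $\Cpre$ is the column space of a uniformly random $N\times K$ binary matrix of rank $K$. Independently of it, $\mathbf s_1,\mathbf s_2,\dots$ are i.i.d.\ uniform on $\Z_q^N$. The codebook of length $n$ is the subgroup
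\[
\cS_n=\big\{(\boldsymbol\xi,-\mathbf s_1^{\mathsf T}\boldsymbol\xi,\dots,-\mathbf s_{n-N}^{\mathsf T}\boldsymbol\xi):\ \boldsymbol\xi\in\Z_q^N,\ \boldsymbol\xi\bmod2\in\Cpre\big\}\subseteq\Z_q^n .
\]
A message selects $\boldsymbol\xi$, and hence a codeword $\mathbf c$. The transmitted word is $\mathbf X=\mathbf c+\mathbf D$, where the public dither $\mathbf D$ is uniform on $\Z_q^n$ and independent of the code and the message.
\end{definition}

The associated lattices are $\Lambda_n=\{\mathbf x\in\Z^n:\mathbf x\bmod q\in\cS_n\}$, and deleting the last coordinate maps $\Lambda_{n+1}$ onto $\Lambda_n$. The level sizes are $k_0=K$ and $k_1=\dots=k_{a-1}=N$. Reference~\cite{SKBF} takes $a\ge2$; the case $a=1$ will be useful in Section~\ref{sec:other}. Put
\[
\cH_l=2^l\Z_q\quad(0\le l\le a),\qquad \kappa_l=\sum_{m=l}^{a-1}k_m\quad(0\le l<a).
\]

\begin{lemma}[Subcodes and membership]\label{lem:count}
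Let $0\le l<a$.
\begin{enumerate}[label=(\alph*)]
\item Every code of the ensemble has $|\cS_n\cap\cH_l^n|=2^{\kappa_l}$.
\item Every $\mathbf w\in\cH_l^n\setminus\cH_{l+1}^n$ has $\Pr\{\mathbf w\in\cS_n\}\le2^{\kappa_l}|\cH_l|^{-n}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) A codeword lies in $\cH_l^n$ iff its systematic part $\boldsymbol\xi$ lies in $\cH_l^N$. There are $2^{K+(a-1)N}$ admissible $\boldsymbol\xi$ in all, and for $l\ge1$ each of the $2^{(a-l)N}$ elements of $\cH_l^N$ is admissible.

(b) Let $\boldsymbol\xi$ be the first $N$ coordinates of $\mathbf w$. If $\boldsymbol\xi\in\cH_{l+1}^N$, then $\mathbf w$ is never a codeword, by the first sentence of~(a) applied to $l+1$. Otherwise $\mathbf s\mapsto-\mathbf s^{\mathsf T}\boldsymbol\xi$ is a homomorphism onto $\cH_l$, so the $n-N$ parity equations hold with probability $|\cH_l|^{N-n}$. Independently, the precode condition holds with probability at most $2^{\kappa_l}|\cH_l|^{-N}$. Indeed, this number is $1$ for $l\ge1$. For $l=0$ it is $2^{K-N}$, and by symmetry the nonzero vector $\boldsymbol\xi\bmod2$ lies in $\Cpre$ with probability $(2^K-1)/(2^N-1)\le2^{K-N}$. Multiplying proves~(b).
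\end{IEEEproof}

\section{The Rateless Capacity Region}\label{sec:capacity}
We first prove an inequality that makes no reference to lattices, and then combine it with Lemma~\ref{lem:count}.

\subsection{Channel Model and a Likelihood-Ratio Bound}
Let $\cG$ be a finite abelian group. Coordinate $j$ is sent over a channel with input alphabet $\cG$ and density $W_j(y|x)$, and $W(\mathbf y|\mathbf x)=\prod_{j=1}^nW_j(y_j|x_j)$. The channels are known to the receiver and fixed independently of the code and the dither. For a subgroup $\cH\subseteq\cG$ and a uniform input $X_j$ with output $Y_j$, define
\begin{align}
C(W_j,\cH)&=I(X_j;Y_j\,|\,X_j\bmod\cH),\notag\\
E_0(\rho,W_j,\cH)&=-\log\bigg[\frac{|\cH|}{|\cG|}\sum_{\mathcal O\in\cG/\cH}\int\Big(\frac1{|\cH|}\sum_{x\in\mathcal O}W_j(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}dy\bigg].\label{eq:E0}
\end{align}
The \emph{Gaussian case} is $\cG=\Z_q$ and $W_j(y|x)=\varphi_{\sigma_j}(y-x)$ for $x\in\{0,\dots,q-1\}$. Here $\sigma_j=\infty$ stands for an erasure, whose output does not depend on $x$. In this case $C(W_j,\cH_l)$ and $E_0(\rho,W_j,\cH_l)$ are exactly the quantities $C_{\ge l}(\sigma_j)$ and $E_0(\rho,W_{\ge l}(\cdot;\sigma_j))$ of~\cite{SKBF}.

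\begin{lemma}[Likelihood-ratio bound]\label{lem:ratio}
Let $\mathbf X$ be uniform on $\cG^n$, with channel output $\mathbf Y$, and let $\kappa\ge0$. Let $\cB\subseteq\cH^n$ be a random set, independent of $(\mathbf X,\mathbf Y)$, such that $\Pr\{\mathbf w\in\cB\}\le2^\kappa|\cH|^{-n}$ for every $\mathbf w$. Let $P_\cB$ be the probability that $W(\mathbf Y|\mathbf X+\mathbf w)\ge W(\mathbf Y|\mathbf X)$ for some $\mathbf w\in\cB$. Then
\begin{align}
P_\cB&\le\min_{\rho\in[0,1]}2^{-\left(\sum_jE_0(\rho,W_j,\cH)-\rho\kappa\right)},\label{eq:first}\\
P_\cB&\le\exp\Big(-\frac{\gamma^2}{9n|\cH|}\Big),\qquad\gamma=\Big[\sum_jC(W_j,\cH)-\kappa\Big]^+.\label{eq:second}
\end{align}
\end{lemma}

\begin{IEEEproof}
For $\alpha>0$, consider the independent random variables
\[
R_j=\sum_{h\in\cH}\bigg(\frac{W_j(Y_j|X_j+h)}{W_j(Y_j|X_j)}\bigg)^{\alpha}\ \ge\ 1,
\]
whose denominators are almost surely positive. Expanding $\prod_jR_j$ gives one term for each $\mathbf w\in\cH^n$, and this term is at least $1$ when $W(\mathbf Y|\mathbf X+\mathbf w)\ge W(\mathbf Y|\mathbf X)$. So there are at most $\prod_jR_j$ such vectors. Given $(\mathbf X,\mathbf Y)$, the set $\cB$ contains one of them with probability at most $\min\{1,2^\kappa|\cH|^{-n}\prod_jR_j\}$. Since $\min\{1,t\}\le t^\rho$ for $\rho\in[0,1]$,
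\begin{equation}\label{eq:master}
P_\cB\le2^{\rho\kappa}\prod_{j=1}^n\big(|\cH|^{-\rho}\,\E R_j^\rho\big).
\end{equation}

\emph{Take $\alpha=1/(1+\rho)$.} Then $1-\alpha\rho=\alpha$, and grouping the inputs by coset gives
\[
\E R_j^\rho=\frac1{|\cG|}\sum_{\mathcal O\in\cG/\cH}\int\Big(\sum_{x\in\mathcal O}W_j(y|x)^\alpha\Big)^{1+\rho}dy=|\cH|^\rho\,2^{-E_0(\rho,W_j,\cH)}.
\]
This proves~\eqref{eq:first}.

\emph{Take $\alpha=1$.} Now $1/R_j$ is the posterior probability of the true symbol given $Y_j$ and $X_j\bmod\cH$. Hence $\E\log R_j=\log|\cH|-C(W_j,\cH)$. Also $\E R_j\le|\cH|$, because each of the at most $|\cH|$ possible symbols contributes $1$ to the conditional mean. The exponential series gives $R_j^\rho\le1+\rho\ln R_j+\rho^2R_j$, and therefore $\E R_j^\rho\le\exp(\rho\,\E\ln R_j+\rho^2|\cH|)$. For $\gamma>0$, \eqref{eq:master} becomes
\[
P_\cB\le\exp\big(-\rho\gamma\ln2+\rho^2n|\cH|\big).
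\]
Choose $\rho=\gamma\ln2/(2n|\cH|)$, which is at most $1$ because $\gamma\le n\log|\cH|$. As $(\ln2)^2/4>1/9$, this proves~\eqref{eq:second}. The case $\gamma=0$ is trivial.
\end{IEEEproof}

\subsection{Achievability and Converse}
Let $\bar P_{\mathrm e}(n)$ be the joint ML error probability at length $n$, averaged over the code and the dither. Ties count as errors.

\begin{theorem}[Rateless capacity region]\label{thm:main}
For the ensemble of Definition~\ref{def:ens}, every $n\ge N$ and all channels $W_1,\dots,W_n$ with input $\Z_q$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every transmitted message,
\begin{equation}\label{eq:ach}
\bar P_{\mathrm e}(n)\le\sum_{l=0}^{a-1}\min_{\rho\in[0,1]}2^{-\left(\sum_jE_0(\rho,W_j,\cH_l)-\rho\kappa_l\right)}.
\end{equation}
\item Fix any code of the ensemble and any decoder, which may use $\mathbf D$. If its error probability for a uniform message is $\varepsilon$, then
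\begin{equation}\label{eq:conv}
(1-\varepsilon)\kappa_l-1\le\sum_{j=1}^nC(W_j,\cH_l),\qquad l=0,\dots,a-1.
\end{equation}
\item Let $\delta>0$. If $\sum_jC(W_j,\cH_l)\ge(1+\delta)\kappa_l$ for all $l$, then
\begin{equation}\label{eq:rel}
\bar P_{\mathrm e}(n)\le\sum_{l=0}^{a-1}\exp\Big(-\frac{\delta^2\kappa_l^2}{9qn}\Big).
\end{equation}
If $\kappa_l\ge(1+\delta)\sum_jC(W_j,\cH_l)$ for some $l$, then every code and decoder as in~(b) have $\varepsilon\ge\frac{\delta}{1+\delta}-\frac1{\kappa_l}$.
\end{enumerate}
Thus, when $K,N\to\infty$ with $K/N\le1$ and $n/N$ fixed, the capacity region within the admissible level sizes is
\[
\Big\{\sum_{m\ge l}k_m\le\sum_{j=1}^nC(W_j,\cH_l),\quad l=0,\dots,a-1\Big\}.
\]
\end{theorem}

\begin{IEEEproof}
Whatever the code and the message, $\mathbf X$ is uniform on $\Z_q^n$. Hence $(\mathbf X,\mathbf Y)$ is independent of the code, and the pairs $(X_j,Y_j)$ are independent of one another.

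(a) The competitors of $\mathbf X$ are the words $\mathbf X+\mathbf w$ with $\mathbf w\in\cS_n\setminus\{\mathbf0\}$. This set is the union of the sets $\cB_l=\cS_n\cap(\cH_l^n\setminus\cH_{l+1}^n)$, so $\bar P_{\mathrm e}(n)\le\sum_lP_{\cB_l}$. By Lemma~\ref{lem:count}(b), Lemma~\ref{lem:ratio} applies to $\cB_l$ with $\cH=\cH_l$ and $\kappa=\kappa_l$. Then~\eqref{eq:first} gives~\eqref{eq:ach}.

(b) Let $\mathbf V=\mathbf X\bmod\cH_l^n$. Given $(\mathbf D,\mathbf V)$, the word $\mathbf X$ is uniform on a coset of $\cS_n\cap\cH_l^n$, which has $2^{\kappa_l}$ elements by Lemma~\ref{lem:count}(a). The decoder recovers $\mathbf X$ with probability $1-\varepsilon$, so Fano's inequality gives
\[
(1-\varepsilon)\kappa_l-1\le I(\mathbf X;\mathbf Y|\mathbf D,\mathbf V)\le I(\mathbf X,\mathbf D;\mathbf Y|\mathbf V)=I(\mathbf X;\mathbf Y|\mathbf V)=\sum_jC(W_j,\cH_l).
\]
The first equality holds because $\mathbf Y$ depends on $\mathbf D$ only through $\mathbf X$, and the second because the pairs $(X_j,Y_j)$ are independent.

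(c) For~\eqref{eq:rel}, use~\eqref{eq:second} in place of~\eqref{eq:first} in the proof of~(a). The second claim is a rearrangement of~\eqref{eq:conv}. With fixed ratios every $\kappa_l$ is proportional to $n$. The error probability therefore decays exponentially when all constraints hold with a fixed relative margin, and it stays away from zero when one fails by such a margin.
\end{IEEEproof}

In the Gaussian case, Theorem~\ref{thm:main} contains~\cite[Thm.~8]{SKBF}. For $a=2$ the two constraints are $K+N\le\sum_jI(X_j;Y_j)$ and $N\le\sum_jI(X_j;Y_j|X_j\bmod2)$, in the sector $K\le N$.

\begin{remark}[Where the proof becomes shorter]\label{rem:short}
The division into the classes $\cB_l$ is kept from~\cite{SKBF}; it reflects the sum in~\eqref{eq:ach}. Three other steps disappear.
\begin{enumerate}[label=(\roman*)]
\item We count difference vectors instead of competing messages. All coordinates and all levels then obey the single bound of Lemma~\ref{lem:count}(b), and no likelihood is averaged over the ensemble.
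\item The converse discards $\mathbf D$ before passing to single letters. The law of a coordinate given $\mathbf D$ is never computed, and so the code need not be nondegenerate.
\item The region comes directly from~\eqref{eq:master} with $\alpha=1$. This replaces the derivative formula for $E_0$, the dominated-convergence argument for its second derivative, and the compact noise range on which that argument rests.
\end{enumerate}
\end{remark}

\subsection{Equal Level Sizes}
In the Gaussian case write $X=\sum_{l<a}2^lB_l$ with independent uniform bits, and let $C_l(\sigma)=I(B_l;X+\sigma Z\,|\,B_0,\dots,B_{l-1})$. The chain rule gives $C(W_j,\cH_l)=\sum_{m\ge l}C_m(\sigma_j)$. The ordering below is asserted on minimum-distance grounds in, e.g.,~\cite{IBX}. In~\cite[Lem.~5]{SKBF} it is proved for $a=2$ and checked numerically for $a\in\{3,4,5\}$. The two-level argument extends once the bit to be revealed is taken to be the top one.

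\begin{lemma}[Level ordering]\label{lem:order}
For all $a$ and $\sigma$, $C_0(\sigma)\le C_1(\sigma)\le\dots\le C_{a-1}(\sigma)$.
\end{lemma}

\begin{IEEEproof}
All terms vanish for $\sigma=\infty$. Otherwise let $f_m(s)=I\big(B_0;\sum_{i=0}^m2^iB_i+sZ\big)$. Subtracting the known bits and rescaling shows that $C_l(\sigma)=f_{a-1-l}(\sigma/2^l)$. For $m\ge1$,
\[
f_m(s)\le f_{m-1}(s)\le f_{m-1}(s/2).
\]
The first step reveals $B_m$, which is independent of $B_0$, and the second is data processing. With $m=a-1-l$ and $s=\sigma/2^l$ this reads $C_l(\sigma)\le C_{l+1}(\sigma)$.
\end{IEEEproof}

\begin{corollary}[Accumulated PAM capacity]\label{cor:equal}
In the Gaussian case, let $K=N$ and $\delta>0$. For every $a$ and every noise sequence with $\sum_jI(X_j;Y_j)\ge(1+\delta)aN$, we have $\bar P_{\mathrm e}(n)\le a\exp(-\delta^2N^2/(9qn))$.
\end{corollary}

\begin{IEEEproof}
By Lemma~\ref{lem:order}, the top $a-l$ levels carry at least the fraction $(a-l)/a$ of $I(X_j;Y_j)$. Hence $\sum_jC(W_j,\cH_l)\ge(1+\delta)(a-l)N=(1+\delta)\kappa_l$ for all $l$, and~\eqref{eq:rel} applies.
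\end{IEEEproof}

\section{Multistage, $p$-ary and Shaped Rateless Lattices}\label{sec:other}
This section is not needed for Theorem~\ref{thm:main}. It shows that the other dense ensembles of~\cite{SKBF} require no further random-coding argument.

\subsection{Multistage Decoding}
The two-level scheme of~\cite[Def.~3]{SKBF} uses two binary codes from Definition~\ref{def:ens} with $a=1$ and common vectors $\mathbf s_t$. The first has dimension $k_0=K$. The second has the trivial precode $\F_2^N$ and dimension $k_1=N$. Codewords $\mathbf c_0$ and $\mathbf c_1$ are sent over the Gaussian channel as
\[
\mathbf x=\big(\mathbf v+2(\mathbf c_1\oplus\mathbf d)\big)\bmod4 .
\]
Here $\mathbf d$ is a uniform binary dither, and $\mathbf v\in\{0,1,2,3\}^n$ is determined by the code and $\mathbf c_0$ and satisfies $\mathbf v\bmod2=\mathbf c_0$. Put
\[
W_j^{(0)}(y|b)=\tfrac12\big[\varphi_{\sigma_j}(y-b)+\varphi_{\sigma_j}(y-b-2)\big],\qquad W_j^{(1)}(y|b)=\varphi_{\sigma_j}(y-2b).
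\]
The multistage decoder finds $\mathbf c_0$ by ML for $W^{(0)}$ without using $\mathbf d$. It then finds $\mathbf c_1$ by ML, given $\mathbf d$ and its first decision.

\begin{corollary}[Multistage bound and converse]\label{cor:msd}
For every message, the ensemble-average multistage error probability is at most
\[
\sum_{i=0}^1\min_{\rho\in[0,1]}2^{-\left(\sum_jE_0(\rho,W_j^{(i)},\Z_2)-\rho k_i\right)}.
\]
For fixed codes and independent uniform messages, let $\varepsilon_0$ be the error probability of any decoder of $\mathbf c_0$ from $\mathbf Y$, and $\varepsilon_1$ that of any decoder of $\mathbf c_1$ from $(\mathbf Y,\mathbf c_0,\mathbf d)$. Then $(1-\varepsilon_i)k_i-1\le\sum_jC(W_j^{(i)},\Z_2)$ for $i=0,1$.
\end{corollary}

\begin{IEEEproof}
We have $\mathbf x=\mathbf c_0+2(\mathbf c_1\oplus\mathbf d')$, where $\mathbf d'=\mathbf d\oplus\lfloor\mathbf v/2\rfloor$ is uniform and independent of the codes and messages. A second stage that is given the true $\mathbf c_0$ therefore sees $\mathbf c_1$, with the known dither $\mathbf d'$, through $W^{(1)}$. The first stage sees $\mathbf c_0$ through the memoryless channel $W^{(0)}$, whose two inputs are exchanged by $y\mapsto3-y$. Reflecting the outputs on a known, uniformly random set of coordinates thus supplies a dither, without changing any likelihood comparison. Both stages are now instances of Theorem~\ref{thm:main} with $a=1$. Part~(b) gives the converses. Part~(a) gives the bound, since an error requires an error of the first stage or of the second stage given the true $\mathbf c_0$.
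\end{IEEEproof}

\subsection{$p$-ary Rateless Lattices and Shaping}
Let $p$ be prime, and let $\mathbf A_n\in\F_p^{n\times k}$ have i.i.d.\ uniform entries. A message $\mathbf u\in\F_p^k$ is sent as $\mathbf X=\mathbf A_n\mathbf u+\mathbf D$, with a uniform public dither. The lattice is $\Lambda_n^{(p)}=\mathbf A_n\F_p^k+p\Z^n$.

\begin{corollary}[$p$-ary ensembles]\label{cor:pary}
For any channels with input $\F_p$, the ensemble-average ML message-error probability satisfies~\eqref{eq:first} and~\eqref{eq:second} with $\cG=\cH=\F_p$ and $\kappa=k\log p$.
\end{corollary}

\begin{IEEEproof}
Apply Lemma~\ref{lem:ratio} to $\cB=\{\mathbf A_n\mathbf e:\mathbf e\ne\mathbf0\}$. Each $\mathbf A_n\mathbf e$ is uniform, so $\Pr\{\mathbf w\in\cB\}\le p^{k-n}$. The event $\mathbf0\in\cB$ accounts for distinct messages that share a codeword.
\end{IEEEproof}

This covers $p$-PAM, the modulo-$p$ Gaussian channel, and the channels $c\mapsto g(c)+\sigma_jZ$ for any labeling $g:\F_p\to\mathbb R$. These are the channels of~\cite[Thms.~5--7]{SKBF}. By~\eqref{eq:second}, the error is exponentially small in $k$ whenever $p$ is fixed, $n=O(k)$ and $\sum_jI(X_j;Y_j)\ge(1+\delta)k\log p$.

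To approach the Gaussian capacity at power $P$, fix $\eta\in(0,1)$ and let $X^*$ be centred Gaussian with variance $P'=(1-\eta)P$. Cut the line into $p$ intervals that are equiprobable for $X^*$, and let $U\in\{0,\dots,p-1\}$ index the one containing $X^*$. Following~\cite[Thm.~7]{SKBF}, which builds on~\cite{SvT}, let $g_p(c)$ be the point of $\Delta_p(c+p\Z)$ nearest to $\E[X^*|U=c]$, where $\Delta_p=p^{-3}\sqrt P$. With this labeling every transmitted prefix lies in $\Delta_p(\Lambda_n^{(p)}+\mathbf D)$. We bound the gap to capacity by writing it as a relative entropy, as in~\cite{WV}.

\begin{proposition}[Shaping gap]\label{prop:shape}
Let $X=g_p(U)$. Then $\E X^2\le P$ for large $p$, and there are numbers $\tau_p\to0$ such that, for all $\sigma>0$,
\[
I(X;X+\sigma Z)\ge\tfrac12\log\Big(1+\frac P{\sigma^2}\Big)-\tfrac12\log\frac1{1-\eta}-\frac{\tau_p}{\sigma^2}.
\]
\end{proposition}

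\begin{IEEEproof}
The values $\E[X^*|U=c]$ are the averages of the quantile function of $X^*$ over $p$ equal subintervals of $(0,1)$. Such averages converge in $L^2$ for every square-integrable function, and the rounding moves them by at most $p\Delta_p/2$. Hence $\E(X-X^*)^2\to0$ and $\E X^2\to P'<P$. Let $Q$ be the law of $X^*+\sigma Z$ and $\mathsf D$ the relative entropy. In nats,
\begin{align*}
I(X;X+\sigma Z)&=\E\,\mathsf D\big(\mathcal N(X,\sigma^2)\,\|\,Q\big)-\mathsf D\big(P_{X+\sigma Z}\,\|\,Q\big)\\
&\ge\tfrac12\ln\Big(1+\frac{P'}{\sigma^2}\Big)+\frac{\E X^2-P'}{2(P'+\sigma^2)}-\frac{\E(X-X^*)^2}{2\sigma^2}.
\end{align*}
The first divergence is evaluated exactly. The second is bounded by joint convexity, since the two laws are the mixtures of $\mathcal N(X,\sigma^2)$ and $\mathcal N(X^*,\sigma^2)$. Finally, use $1+P'/\sigma^2\ge(1-\eta)(1+P/\sigma^2)$ and take $\tau_p=\big(|\E X^2-P'|+\E(X-X^*)^2\big)/(2\ln2)$.
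\end{IEEEproof}

Choosing first $\eta$ and then $p$ makes the gap smaller than any given $\epsilon>0$, uniformly over a bounded range of $P/\sigma^2$. Together with Corollary~\ref{cor:pary}, this proves~\cite[Thm.~7]{SKBF}.

\section{Conclusion and Open Problems}\label{sec:conclusion}
The capacity region of multilevel rateless lattices follows from the sizes of the subcodes $\cS_n\cap\cH_l^n$, the matching membership probabilities, and the inequality~\eqref{eq:master}. The resulting proof needs neither nondegeneracy nor a compact noise range. With equal level sizes, the ensemble achieves the accumulated PAM capacity for every number of levels.

As in~\cite{SKBF}, the achievability results concern message recovery, averaged over a shared random code, for channels fixed independently of that code. We have not revisited the sparse ensembles or the iterative decoders of~\cite{SKBF}. Two of its questions remain open here: (i) joint decoding with sparse binary coefficients, for which Lemma~\ref{lem:count}(b) fails and needs a substitute; and (ii) an asymptotic rateless Poltyrev theorem, in which the alphabet grows with the length.

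\begin{thebibliography}{99}
\bibitem{Poltyrev} G.~Poltyrev, ``On coding without restrictions for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~2, pp.~409--417, 1994.
\bibitem{EZ} U.~Erez and R.~Zamir, ``Achieving $\frac12\log(1+\mathrm{SNR})$ on the AWGN channel with lattice encoding and decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, pp.~2293--2314, 2004.
\bibitem{Luby} M.~Luby, ``LT codes,'' in \emph{Proc. 43rd IEEE Symp. Found. Comput. Sci.}, 2002, pp.~271--280.
\bibitem{Shokrollahi} A.~Shokrollahi, ``Raptor codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~6, pp.~2551--2567, 2006.
\bibitem{STV} S.~Shamai, \.I.~E.~Telatar, and S.~Verd\'u, ``Fountain capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~11, pp.~4372--4376, 2007.
\bibitem{SKBF} P.~Sharifi, H.~Khodaiemehr, K.~Bagheri, and C.~Feng, ``Rateless lattices: Constructions, coding theorems, and capacity,'' arXiv:2611.29169, Nov. 2026.
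\bibitem{Gallager65} R.~G.~Gallager, ``A simple derivation of the coding theorem and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, no.~1, pp.~3--18, 1965.
\bibitem{Gallager68} R.~G.~Gallager, \emph{Information Theory and Reliable Communication}. New York: Wiley, 1968.
\bibitem{PPV} Y.~Polyanskiy, H.~V.~Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.
\bibitem{Arikan} E.~Ar{\i}kan, ``An inequality on guessing and its application to sequential decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~1, pp.~99--105, 1996.
\bibitem{DLM} K.~R.~Duffy, J.~Li, and M.~M\'edard, ``Capacity-achieving guessing random additive noise decoding,'' arXiv:1802.07010, 2018.
\bibitem{Loeliger} H.-A.~Loeliger, ``Averaging bounds for lattices and linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~6, pp.~1767--1773, 1997.
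\bibitem{SF} N.~Shulman and M.~Feder, ``Random coding techniques for nonrandom codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~6, pp.~2101--2104, 1999.
\bibitem{CF} G.~Como and F.~Fagnani, ``The capacity of finite Abelian group codes over symmetric memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~5, pp.~2037--2054, 2009.
\bibitem{SP} A.~G.~Sahebi and S.~S.~Pradhan, ``On the capacity of Abelian group codes over discrete memoryless channels,'' arXiv:1102.3243, 2011.
\bibitem{PPM} J.~C.-J.~Pang, S.~S.~Pradhan, and H.~Mahdavifar, ``Abelian group codes for classical and classical-quantum channels: One-shot and asymptotic rate bounds,'' arXiv:2406.13243, 2024.
\bibitem{Wang} H.-P.~Wang, ``Complexity and second moment of the mathematical theory of communication,'' arXiv:2107.06420, 2021.
\bibitem{IBX} O.~\.I\c{s}can, R.~B\"ohnke, and W.~Xu, ``Probabilistically shaped multi-level coding with polar codes for fading channels,'' arXiv:1812.07864, 2018.
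\bibitem{SvT} F.-W.~Sun and H.~C.~A.~van Tilborg, ``Approaching capacity by equiprobable signaling on the Gaussian channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~5, pp.~1714--1716, 1993.
\bibitem{WV} Y.~Wu and S.~Verd\'u, ``The impact of constellation cardinality on Gaussian channel capacity,'' in \emph{Proc. 48th Allerton Conf. Commun., Control, Comput.}, 2010.
\end{thebibliography}
\end{document}
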